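\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ones}{\mathbf 1}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title{Spectral Sparsification in Deterministic Logarithmic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that spectral sparsifiers of nearly optimal size can be computed deterministically in space $O(\log n)$. For an undirected graph with $n$ vertices and polynomially bounded integer weights, and for $\eps\ge1/\poly(\log n)$, our algorithm outputs an $\eps$-spectral sparsifier with $n\cdot(\eps^{-1}\log\log n)^{O(1)}$ edges. For constant $\eps$ this is sparser than independent edge sampling can achieve. In the same space we compute singular value sparsifiers of directed graphs, and hence sparsifiers of Eulerian graphs, with $\tilde O(n/\eps^2)$ arcs. These results answer two questions of Doron, Murtagh, Vadhan and Zuckerman in this range of $\eps$.

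Our algorithms are logspace reductions to estimating random walk probabilities, a task that OpenAI's recent derandomization of $\mathsf{BPL}$ places in logarithmic space. Without that result they run in space $O(\log n\log\log n)$. The reductions rest on a non-recursive form of expander decomposition, and on a way to control the spectral outliers of a very sparse sample using three-wise independent seeds.
\end{abstract}

\section{Introduction}
An \emph{$\eps$-spectral sparsifier} of a weighted undirected graph $G$ is a graph $H$ with few edges whose Laplacian satisfies $(1-\eps)L_G\preceq L_H\preceq(1+\eps)L_G$. We ask how much memory a deterministic algorithm needs in order to print one. We show that a constant number of pointers into the input is enough, even if $H$ may have only $\poly(\log\log n)$ edges per vertex. (See Section~\ref{sec:results} for the precise statements.)

\subsection{Background}
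Spectral sparsifiers are due to Spielman and Teng \cite{ST}. Spielman and Srivastava \cite{SS} obtained $O(n\log n/\eps^2)$ edges by sampling edges independently according to their effective resistances. Batson, Spielman and Srivastava \cite{BSS} reached the optimal $O(n/\eps^2)$ with a sequential algorithm.

Doron, Murtagh, Vadhan and Zuckerman \cite{DMVZ} studied the deterministic space complexity of the problem. They sampled edges $k$-wise independently, enumerated the seeds, and tested each candidate with the Laplacian solver of \cite{MRSV}. For polynomially bounded weights this gives $O(n^{1+2/k}\log n/\eps^2)$ edges in space $O(k\log n+\log n\log\log n)$, so nearly linear size costs about $\log^2n$ space. They also proved that a tradeoff of this kind is inherent in $k$-wise independent sampling. They asked whether small space suffices for the sparsity of \cite{SS}, for optimal sparsity, and for Eulerian digraphs. Marcussen, Pyne and Rubinfeld \cite{MPR} recently matched \cite{SS} in \emph{catalytic} logspace, where the algorithm may borrow polynomially many bits of memory. They point out that the problem was not known to be in deterministic $\mathsf{NC}$ or $\mathsf{SC}$.

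A recent preprint of OpenAI \cite{OAI} proves $\mathsf L=\mathsf{BPL}$. This gives effective resistances in logspace, but it does not derandomize the sampling. A sparsifier is correct because of a joint property of all the random choices, and the known tests for that property read each choice many times. The obstacle is discussed in \cite{MPR}.

For directed graphs, Cohen et al.\ \cite{CKP} introduced sparsification of Eulerian graphs. Ahmadinejad et al.\ \cite{APPSV} defined the stronger notion of singular value approximation, which applies to every digraph; see \cite{Anand} for recent size bounds. We are not aware of an earlier deterministic small-space algorithm that sparsifies general Eulerian graphs.

\subsection{Our Main Results}\label{sec:results}
Input graphs have $n$ vertices and positive integer weights at most $w_{\max}$. We write $N=\max\{16,\,nw_{\max}\}$.

\begin{theorem}[undirected graphs]\label{thm:main}
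There is an absolute constant $C$ such that the following holds for every constant $c$. Given an undirected graph $G$ and $(\log N)^{-c}\le\eps<1$, a deterministic algorithm using space $O(\log N)$ outputs a reweighted subgraph that is an $\eps$-spectral sparsifier of $G$ and has
\[
O\bigl(n\cdot(\eps^{-1}\log\log N)^{C}\bigr)
\]
edges.
\end{theorem}

Independent sampling needs $\Omega(n\log n)$ edges just to keep the complete graph connected. So for constant $\eps$ and polynomial weights, Theorem~\ref{thm:main} goes beyond the sparsity of \cite{SS} and \cite{MPR}.

For a digraph with weighted adjacency matrix $A$, put
\[
\mathcal E_{\rm out}(x)=\min_y\sum_{u,v}A(u,v)(x_u-y_v)^2,\qquad
\mathcal E_{\rm in}(y)=\min_x\sum_{u,v}A(u,v)(x_u-y_v)^2 .
\]
Following \cite{APPSV}, $\tilde A$ is an \emph{$\eps$-singular value (SV) approximation} of $A$ if
\[
|x^\top(\tilde A-A)y|\le\tfrac\eps4\bigl(\mathcal E_{\rm out}(x)+\mathcal E_{\rm in}(y)\bigr)\quad\text{for all }x,y.
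\]
Both $\mathcal E_{\rm out}(x)$ and $\mathcal E_{\rm in}(x)$ are at most $\sum A(u,v)(x_u-x_v)^2$. Hence for Eulerian graphs this implies approximation in the sense of \cite{CKP}.

\begin{theorem}[directed graphs]\label{thm:dir}
For every constant $c$, given a digraph and $(\log N)^{-c}\le\eps<1$, a deterministic algorithm using space $O(\log N)$ outputs an $\eps$-SV approximation of it. The output is a weighted digraph on the same vertices, with the same in- and out-degrees and $O(n\eps^{-2}\log^{25}N)$ arcs. It need not be a subgraph.
\end{theorem}

We use \cite{OAI} only to prove Lemma~\ref{lem:num}, which estimates resolvents and matrix products. If older tools are used for that lemma, both theorems hold with space $O(\log N\log\log N)$. We have not tried to optimize any exponent.

\subsection{Techniques}
A logspace algorithm can store a constant number of logarithmic-length seeds, and can compose a constant number of logspace subroutines. Repeated halving of the edge set and recursive expander decomposition both exceed this budget. As in \cite{DMVZ}, we enumerate seeds and test them using traces of matrix powers. The new work lies in getting by with a constant number of rounds.

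\paragraph{Decomposition without recursion.}
The rows of the resolvent $(I+\tau L)^{-1}$ are probability distributions. We assign each edge to the first scale $\tau$ at which the distributions of its endpoints become close, and cluster the vertices separately at each scale. An entropy inequality shows that the resulting pieces jointly behave like expanders inside $G$ (Theorem~\ref{thm:dec}). It then suffices to approximate each piece relative to its own degrees, which a matrix sampler can do. This gives Theorem~\ref{thm:dir}, and undirected sparsifiers with $\tilde O(n/\eps^2)$ edges.

The use of entropy to compare walks from adjacent vertices is well established \cite{BDKY}. It also underlies the localization of electrical flows by Schild, Rao and Srivastava \cite{SRS} and its heat kernel refinement \cite{GNS}, which inspired Sections~\ref{sec:dec} and~\ref{sec:split}.

\paragraph{Going below $n\log n$.}
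A sample with $\poly(\log\log n)$ edges per vertex has an error matrix with outlying eigenvalues. Some come from rare local accidents, and we repair these by gradually reverting to the original weights near them. Others come from the shortness of the seed, and may be spread over the whole graph. We cannot repair those, but a truncated entropy bound limits their size to $\poly(\log\log n)$.

We therefore average several samples. Write the error of the $i$th sample as $\Delta_i$, and its outlying part as $O_i$. If the $j$th seed is independent of the seeds $i$ and $i'$, then $O_i\Delta_jO_{i'}$ is tiny away from the accidents. Such products make up nearly all of the \emph{cube} of the average error. Thus three-wise independent seeds suffice, and their total length is $O(\log n)$.

\subsection{Open Problems}
We do not reach the optimal size $O(n/\eps^2)$ in logspace. Theorem~\ref{thm:main} misses it by a power of $\eps^{-1}\log\log N$. We also leave open the range $\eps<1/\poly(\log N)$, where our sampler no longer applies, and the removal of the logarithmic factors from Theorem~\ref{thm:dir}.

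\section{Preliminaries}
For an edge $e=ab$ we write $\nabla_ef=f(a)-f(b)$, and $L(f)=f^\top Lf=\sum_ew_e(\nabla_ef)^2$. For vector-valued $f$ we sum over coordinates. In sums over edges, $a$ and $b$ denote the endpoints.

For a matrix $M$, $|M|$ is the entrywise absolute value, $\norm M$ is the spectral norm, and $\norm M_\infty$ is the largest row sum of $|M|$. We often use $\norm M^2\le\norm{|M|}^2\le\norm M_\infty\norm{M^\top}_\infty$. We may assume that $N$ exceeds any given constant, since otherwise the input can be returned unchanged.

\subsection{Resolvents}
For $\tau>0$ let $Q_\tau=(I+\tau L)^{-1}$. This matrix is symmetric and doubly stochastic. Its column $u=Q_\tau e_x$ satisfies
\begin{equation}\label{eq:res}
\tau Lu=e_x-u,
\end{equation}
so $u$ attains its maximum at $x$. Since $I-Q_\tau\preceq\tau L$,
\begin{equation}\label{eq:poin}
\sum_{a,x}Q_\tau(a,x)(f(a)-f(x))^2\le2\tau L(f).
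\end{equation}

\subsection{Space-Bounded Computation}
\emph{Logspace} means deterministic space $O(\log N)$, with read-only input and write-only output. A composition of constantly many logspace functions is in logspace.

\begin{theorem}[{\cite[Theorem 1.2]{OAI}}]\label{thm:oai}
Fix a randomized machine that runs in polynomial time and logarithmic space. Its acceptance probability on an input of length $s$ can be approximated deterministically to within $2^{-q}$ in space $O(\log s+q)$.
\end{theorem}

\begin{lemma}\label{lem:num}
For every constant $C$, the following can be computed to within $N^{-C}$ in logspace.
\begin{enumerate}
\item The entries of $Q_\tau$, when $\tau$ and the weights are at most $\poly(N)$.
\item The entries of a product of $O(\log N)$ matrices $M_i$ of dimension $\poly(N)$, when $\prod_i\max\{1,\norm{M_i}_\infty\}\le\poly(N)$.
\end{enumerate}
Without Theorem~\ref{thm:oai}, space $O(\log N\log\log N)$ suffices.
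\end{lemma}
The proof is in Appendix~\ref{app}. Our algorithms compose a constant number of logspace functions and calls to this lemma.

\subsection{Moments and Small-Bias Spaces}
\begin{lemma}\label{lem:mom}
Let $X_i$ be independent, mean-zero, symmetric $n'\times n'$ matrices with $\norm{X_i}\le\rho$ and $\sum_i\E X_i^2\preceq vI$. For even $k$,
\[
\E\Tr\Bigl(\sum_iX_i\Bigr)^k\le2n'\bigl(3\max\{\sqrt{kv},\,k\rho\}\bigr)^k .
\]
\end{lemma}
\begin{proof}
The matrix Bernstein bound \cite{Tropp} gives $\E\Tr\exp(s\sum_iX_i)\le n'\exp(s^2v)$ for $|s|\le1/\rho$. Apply $x^k\le(k/s)^k(\exp(sx)+\exp(-sx))$ with $s=\min\{\sqrt{k/v},1/\rho\}$.
\end{proof}

A random string $\sigma\in\{\pm1\}^s$ is \emph{$\zeta$-biased} if every nonempty product of its bits has expectation at most $\zeta$ in absolute value. For $s,1/\zeta\le\poly(N)$, such strings can be generated in logspace from $O(\log N)$ random bits \cite{NN,AGHP}. Replacing a uniform string by a $\zeta$-biased one changes the expectation of a function by at most $\zeta$ times its Fourier $\ell_1$ norm.

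\section{A Matrix Sampler in Logspace}
Xun and Zuckerman \cite{XZ} constructed matrix samplers with nearly optimal seed length, and Cheng and Wu \cite{CW} removed the remaining $\log\log$ factor. We need a space bound as well, so we prove the special case that we use. The construction is not new. It is Trevisan's extractor \cite{Tre,NW}, composed with itself as in \cite{BT}.

\begin{lemma}\label{lem:samp}
Fix a constant $c$, and let $m\le c\log N$ and $(\log N)^{-c}\le\gamma<1$. There is a logspace computable map $\mathsf{Samp}(X,i)\in\{\pm1\}^m$, where $X$ has $O(\log N)$ bits and $i\le t=O(\gamma^{-2}\log^3N)$, with the following property. Let $Z$ map $\{\pm1\}^m$ to symmetric matrices of dimension $n'\le N^c$ and norm at most $1$. Then some $X$ satisfies
\[
\norm{\avg_iZ(\mathsf{Samp}(X,i))-\E Z}\le\gamma .
\]
\end{lemma}
\begin{proof}
By padding, assume $m=\Theta(\log N)$. Take an even $k=\Theta(\log N/\log\log N)$ for which $(\log N)^k$ is a sufficiently large power of $N$. Put $\gamma'=\gamma/(3m)$, and take $\ell=O(\log\log N)$ with $2^\ell\ge9k\log^2N/\gamma'^2$. Let $\sigma$ be a $\zeta$-biased string indexed by $\{\pm1\}^\ell$, with $\zeta=(\gamma'/\log N)^k\ge1/\poly(N)$.

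For fixed symmetric $Z_u$ of norm at most $1$, the function $\Tr(\avg_u\sigma_uZ_u)^k$ has Fourier $\ell_1$ norm at most $n'$. Lemma~\ref{lem:mom} and Markov's inequality give
\begin{equation}\label{eq:bit}
\Pr\Bigl[\norm{\avg_u\sigma_uZ_u}>\gamma'\Bigr]\le3n'(\log N)^{-k}.
\end{equation}

\emph{One reduction step.} Let $Z$ have $m'\le m$ input bits. Suppose that $S_1,\dots,S_{m'}\subseteq[d]$ have size $\ell$ and pairwise intersections of size at most $a$, where $m'2^a=O(\log N)$. For $i\in\{\pm1\}^d$ define $y(i)$ by $y_j=\sigma(i|_{S_j})$. The martingale expansion of $Z$ is
\[
Z(y)-\E Z=\sum_jy_jZ_j(y_1,\dots,y_{j-1}),\qquad\norm{Z_j}\le1 .
\]
Fix $j$ and the bits of $i$ outside $S_j$. Each of $y_1,\dots,y_{j-1}$ is then a function of at most $a$ specified bits of $u=i|_{S_j}$. There are at most $2^{m'2^a}=\poly(N)$ tuples of such functions. By \eqref{eq:bit} and a union bound over $j$ and these tuples, some $\sigma$ satisfies $\norm{\avg_iZ(y(i))-\E Z}\le\gamma/3$. Thus we may replace $Z$ by $Z\circ y$, which has $d$ input bits.

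\emph{Two applications.} First take $a=1$. The sets $\{(s,\alpha s+\beta):s\in[\ell]\}\subseteq[\ell]\times\mathbb F_p$, for a prime $p=\Theta(\sqrt m)$, reduce the input length to $m'=O(\sqrt{\log N}\log\log N)$.

Next take $a=\lfloor\frac13\log\log N\rfloor$. Let each set contain one random element from each of $\ell$ disjoint groups of size $g$. Two sets share more than $a$ elements with probability at most $2^\ell g^{-a}$, which is below $m'^{-2}$ for a large constant $g$. So a suitable family exists with $d=g\ell=O(\log\log N)$. Its description has $o(\log N)$ bits, so we find it by exhaustive search.

\emph{The last step.} Draw $t=\lceil81k\gamma^{-2}\log^2N\rceil$ points of $\{\pm1\}^d$ in a $k$-wise independent manner, using $O(\log N)$ bits. By Lemma~\ref{lem:mom} with $v=1/t$ and $\rho=2/t$, some outcome has error at most $\gamma/3$. The string $X$ consists of the three seeds.
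\end{proof}

\section{Decomposition Without Recursion}\label{sec:dec}
\begin{theorem}\label{thm:dec}
In logspace we can partition the edges of an undirected graph into subgraphs $F_1,F_2,\dots$, called \emph{pieces}, whose numbers of vertices sum to $O(n\log^6N)$. For every $f\in\mathbb R^n$ there are reals $m_j$ with
\[
\sum_j\sum_a\deg_{F_j}(a)\,(f(a)-m_j)^2\le O(\log^7N)\cdot L(f).
\]
\end{theorem}
Degrees are weighted. The right-hand side is the energy in the whole graph, so a piece need not be an expander on its own.

\subsection{A Weighted Entropy Inequality}
In this section $\theta=1/(400n)$ and $\lambda=\ln(1+1/\theta)$. Define
\[
\delta_\tau(a,b)=\sum_x|Q_\tau(a,x)-Q_\tau(b,x)|,\qquad
\Psi_\tau(a)_x=\sqrt{Q_\tau(a,x)+\theta}-\sqrt\theta .
\]
We have $0\le Q_\tau(a,x)-\Psi_\tau(a)_x^2\le2\sqrt{\theta Q_\tau(a,x)}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:psi}
\sum_x\bigl(Q_\tau(a,x)-\Psi_\tau(a)_x^2\bigr)\le\tfrac1{10},\qquad
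\delta_\tau(a,b)\le3\norm{\Psi_\tau(a)-\Psi_\tau(b)}.
\end{equation}
The next lemma is a discrete form of the logarithmic Caccioppoli estimate of elliptic regularity theory.

\begin{lemma}\label{lem:cacc}
Let $u=Q_\tau e_x$ and $v=u+\theta$. For every $g\in\mathbb R^n$,
\[
\sum_ew_e(\nabla_e\sqrt v)^2\bigl(g(a)^2+g(b)^2\bigr)
\le\frac\lambda\tau\sum_au(a)g(a)^2+\lambda^2\sum_ew_e\bigl(v(a)+v(b)\bigr)(\nabla_eg)^2 .
\]
\end{lemma}
\begin{proof}
Let $\phi=\ln((1+\theta)/v)$, which takes values in $[0,\lambda]$. By \eqref{eq:res},
\[
\sum_ew_e\nabla_ev\,\nabla_e(g^2\phi)\ge-\frac\lambda\tau\sum_au(a)g(a)^2 .
\]
Write a bar for the average over the two endpoints. Then $\nabla(g^2\phi)=\overline{g^2}\,\nabla\phi+\overline\phi\,\nabla(g^2)$. Also $-\nabla v\,\nabla\phi=\nabla v\,\nabla\ln v\ge4(\nabla\sqrt v)^2$. Therefore
\[
4\sum_ew_e\overline{g^2}(\nabla_e\sqrt v)^2\le\frac\lambda\tau\sum_au(a)g(a)^2+\lambda\sum_ew_e|\nabla_ev|\,|\nabla_e(g^2)|.
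\]
Now $|\nabla v|\le2|\nabla\sqrt v|\sqrt{\overline v}$ and $|\nabla(g^2)|\le2|\nabla g|(\overline{g^2})^{1/2}$, so
\[
\lambda|\nabla v||\nabla(g^2)|\le2\overline{g^2}(\nabla\sqrt v)^2+2\lambda^2\overline v(\nabla g)^2 .
\]
Substitute and rearrange.
\end{proof}

Summing the lemma over $x$ shows that every vector-valued $g$ satisfies
\begin{equation}\label{eq:hardy}
\sum_ew_e\norm{\nabla_e\Psi_\tau}^2\bigl(\norm{g(a)}^2+\norm{g(b)}^2\bigr)
\le\frac\lambda\tau\sum_a\norm{g(a)}^2+3\lambda^2L(g).
\end{equation}

\begin{lemma}\label{lem:Phi}
Fix $f$, and let $\Phi_\tau(a)_x=\Psi_\tau(a)_x(f(a)-f(x))$.
\begin{enumerate}
\item $\sum_ew_e\,\delta_{\tau/2}(a,b)^2\bigl(\norm{\Phi_\tau(a)}^2+\norm{\Phi_\tau(b)}^2\bigr)\le360\lambda^4L(f)$.
\item If $\delta_\tau(a,z)\le1/2$ and $m$ is a median of $f$ under $Q_\tau(z,\cdot)$, then $(f(a)-m)^2\le7\norm{\Phi_\tau(a)}^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
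Apply Lemma~\ref{lem:cacc} with $g=f-f(x)$, sum over $x$, and use \eqref{eq:poin}. This gives
\[
\sum_{e,x}w_e(\nabla_e\Psi_\tau)_x^2(f(a)-f(x))^2\le5\lambda^2L(f).
\]
Since $(\nabla_e\Phi_\tau)_x=(\nabla_e\Psi_\tau)_x(f(a)-f(x))+\Psi_\tau(b)_x\nabla_ef$, we get $L(\Phi_\tau)\le12\lambda^2L(f)$. By \eqref{eq:poin}, $\sum_a\norm{\Phi_\tau(a)}^2\le2\tau L(f)$. Item 1 now follows from \eqref{eq:hardy} at scale $\tau/2$ with $g=\Phi_\tau$, together with \eqref{eq:psi}.

For item 2, consider the set of $x$ for which $m$ lies weakly between $f(a)$ and $f(x)$. It has mass at least $1/2$ under $Q_\tau(z,\cdot)$, hence at least $1/4$ under $Q_\tau(a,\cdot)$. By \eqref{eq:psi}, the sum of $\Psi_\tau(a)_x^2$ over this set exceeds $1/7$.
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:dec}}
Let $r_0=1/(6\lceil\log N\rceil+3)$. Let $\tilde\delta_\tau$ be the $\ell_1$ distance between rows of the computed approximation to $Q_\tau$. This is a pseudometric, and we can make it differ from $\delta_\tau$ by at most $r_0/2$.

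\paragraph{Levels.}
Let $\tau$ range over powers of two, starting from the largest one that is at most $1/(8N)$. The \emph{level} of $ab$ is the first $\tau$ with $\tilde\delta_\tau(a,b)\le r_0$. At the starting scale $Q_\tau(a,a)\ge7/8$, so no edge has that level. By \eqref{eq:hardy} with $g=1$, every edge has a level of at most $\poly(N)$. So there are $O(\log N)$ levels, and an edge of level $\tau$ has $\delta_{\tau/2}(a,b)\ge r_0/2$.

\paragraph{Clusters.}
Fix $\tau$ and use standard ball growing in $\tilde\delta_\tau$. Let $h$ be a pairwise independent hash from the vertices to $\lceil\log n\rceil+2$ bits. Given $s$, the \emph{centers} are the vertices whose hash starts with $s$ zeros. For odd $i\le2\lceil\log n\rceil+1$, let $z_{h,i,s}(v)$ be the center within distance $ir_0$ of $v$, provided there is exactly one.

Let $B^\pm$ be the balls of radius $(i\pm1)r_0$ around a vertex $a$. Call $h$ \emph{good for $a$} if, for some $i$ and $s$, the ball $B^+$ contains exactly one center and that center lies in $B^-$. In that case $z_{h,i,s}$ is defined and constant on the ball of radius $r_0$ around $a$.

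For each $a$, some $i$ has $|B^+|\le2|B^-|$. Choosing $2|B^+|\le2^s<4|B^+|$ shows that $h$ is good for $a$ with probability at least
\[
|B^-|2^{-s}\bigl(1-|B^+|2^{-s}\bigr)\ge1/16 .
\]
Apply Lemma~\ref{lem:samp} with error $1/32$ to the diagonal matrix of these $n$ indicators. Some seed gives a list of $O(\log^3N)$ hashes containing a good one for every vertex. We find such a seed by enumeration.

\paragraph{Pieces.}
Assign each edge $ab$ of level $\tau$ to the first triple $(h,i,s)$ for which $z_{h,i,s}(a)=z_{h,i,s}(b)$ is defined. A piece consists of the edges with a given level, triple and center $z$. Each vertex lies in $O(\log^6N)$ pieces.

Every vertex $a$ of a piece has $\delta_\tau(a,z)\le1/3+r_0/2\le1/2$. Let $m_j$ be the median in Lemma~\ref{lem:Phi}. By that lemma, the pieces of one level contribute at most
\[
7\sum_{e\text{ of level }\tau}w_e\bigl(\norm{\Phi_\tau(a)}^2+\norm{\Phi_\tau(b)}^2\bigr)=O(\lambda^4r_0^{-2})\,L(f).
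\]
Summing over levels proves the theorem.\qed

\section{Nearly Linear Size and Directed Graphs}
\begin{lemma}\label{lem:piece}
Let $F$ have $n'\le\poly(N)$ vertices, none isolated, and integer weights at most $\poly(N)$. Let $L$ be its Laplacian and $D$ its degree matrix, and let $1/\poly(\log N)\le\gamma<1$. In logspace we can find a reweighted subgraph with $O(n'\gamma^{-2}\log^5N)$ edges whose Laplacian satisfies $\norm{D^{-1/2}(\tilde L-L)D^{-1/2}}\le\gamma$.
\end{lemma}
\begin{proof}
We first build a random subgraph from a seed $y$ of $O(\log N)$ bits. Write $d_a$ for the degree of $a$. Each edge is \emph{owned} by its endpoint of smaller degree, with ties broken arbitrarily. Every vertex $a$ picks one incident edge, pairwise independently, choosing $e$ with probability within a factor $2$ of $w_e/d_a$. This can be done by reducing a hash value modulo $d_a$.

An edge is \emph{proposed} if its owner picks it. A proposed edge $ab$ owned by $a$ \emph{survives} if the other vertices that propose an edge to $b$ have total degree at most $4d_b$. Given the choice of $a$, that total has expectation at most $2d_b$. So the probability $\pi_e$ that $e$ is proposed and survives is at least $w_e/(4d_a)$. We compute $\pi_e$ exactly by enumerating seeds, and give each surviving edge weight $w_e/\pi_e\le4d_a$.

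The resulting graph has at most $n'$ edges, and its Laplacian satisfies $\E L_y=L$. If a vertex $b$ receives a surviving edge, then the vertices proposing to $b$ have total degree at most $5d_b$. So $b$ has degree at most $20d_b+4d_b$. Consequently $Z(y)=D^{-1/2}(L_y-L)D^{-1/2}$ has norm at most $50$, and $\norm{D^{-1}(L_y-L)}_\infty\le50$.

By Lemma~\ref{lem:samp}, some sampler seed gives $O(\gamma^{-2}\log^5N)$ strings $y$ for which the average $\bar Z$ of $Z(y)$ has norm at most $\gamma/\log N$. Take an even $k=O(\log N/\log\log N)$ with $(\log N)^k\ge2n'$. That seed has $\Tr\bar Z^k\le\gamma^k/2$. Conversely, $\Tr\bar Z^k\le\gamma^k$ implies $\norm{\bar Z}\le\gamma$.

Since $\bar Z$ is similar to a matrix with $\norm\cdot_\infty\le50$, Lemma~\ref{lem:num} estimates this trace to within $\gamma^k/4$. Enumerate sampler seeds until the estimate is at most $3\gamma^k/4$, and output the average of the corresponding graphs.
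\end{proof}

\begin{theorem}\label{thm:near}
For $1/\poly(\log N)\le\eps<1$, we can compute in logspace a reweighted subgraph that is an $\eps$-spectral sparsifier with $O(n\eps^{-2}\log^{25}N)$ edges.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:piece} to the disjoint union of the pieces from Theorem~\ref{thm:dec}, with $\gamma$ a small multiple of $\eps/\log^7N$. Subtracting $m_j$ from $f$ on the $j$th piece changes neither quadratic form. So the error on $f$ is at most $\gamma\sum_{j,a}\deg_{F_j}(a)(f(a)-m_j)^2\le\eps L(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dir}]
Form the bipartite graph with an edge $u_{\rm out}v_{\rm in}$ for every arc $(u,v)$. Decompose it and sparsify the pieces as above. The diagonal entries in Lemma~\ref{lem:piece} show that all degrees in the pieces are preserved to within a factor $1\pm\gamma$.

We restore the degrees by patching, as in \cite{CKP}. Multiply the weights by $1-\gamma$ and round them down to multiples of a small inverse polynomial. Each vertex of each piece now lacks between $0$ and a $3\gamma$ fraction of its degree. The two sides of a piece have the same total deficit. Lay out the deficits of the two sides as two partitions of one interval, and join two vertices with weight equal to the length of their overlap. This adds fewer edges than the piece has vertices.

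Let $\Delta_j$ be the total change in the biadjacency matrix of $F_j$. Its rows and columns sum to zero. After normalizing by degrees, sampling contributes at most $\gamma$ to its norm, scaling and rounding at most $3\gamma$, and patching at most $3\gamma$. So for any reals $m_j,m_j'$,
\begin{align*}
|x^\top(\tilde A-A)y|&=\Bigl|\sum_j(x-m_j\ones)^\top\Delta_j(y-m_j'\ones)\Bigr|\\
&\le\frac{7\gamma}2\sum_j\Bigl(\sum_u\deg_{F_j}(u_{\rm out})(x_u-m_j)^2+\sum_v\deg_{F_j}(v_{\rm in})(y_v-m'_j)^2\Bigr).
\end{align*}
Obtain the $m_j$ from Theorem~\ref{thm:dec} applied to the extension of $x$ that attains $\mathcal E_{\rm out}(x)$. Obtain the $m'_j$ from the extension of $y$ that attains $\mathcal E_{\rm in}(y)$. The bound becomes $O(\gamma\log^7N)(\mathcal E_{\rm out}(x)+\mathcal E_{\rm in}(y))$, as required.
\end{proof}

\section{Splitting the Edge Vectors}\label{sec:split}
To sparsify further we represent edges by vectors and split each vector into two parts. The first part can be bounded without any cancellation, at a cost of only $\poly(\log\log N)$. The second part has very small entries.

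\begin{lemma}\label{lem:split}
Let $G$ have at most $3n$ vertices, integer weights at most $\poly(N)$, and at most $\poly(\log N)$ edges at each vertex. There are a power of two $\Lambda$ with $\log^2N\le\Lambda\le\poly(\log N)$ and a number $B=\Theta((\log\log N)^3)$ for which the following holds. In logspace we can set aside at most $3n$ edges and compute rational matrices $U,R,\alpha,\beta$ whose rows are indexed by the other edges. They have at most $n\Lambda$ rows and columns. With $V=U+R$, they satisfy:
\begin{enumerate}
\item $\norm V^2\le B$. If all $|\xi_e|\le\Lambda$, then for every $f$,
\[
\Bigl|\sum_e\xi_ew_e(\nabla_ef)^2\Bigr|\le\bigl(5\norm{V^\top\diag(\xi)V}+1/N\bigr)L(f).
\]
\item $U$ and $R$ have disjoint supports, $\norm V_\infty,\norm{V^\top}_\infty\le\Lambda$, and $|R(e,c)|\le\Lambda^{-30}$.
\item $0\le\alpha\le3$, $\beta\ge0$ and $U(e,c)^2\le\alpha(e,c)\beta(e,c)$. The matrix $\kappa=\alpha\beta^\top$ has row sums at most $B$, and the entries of $\beta$ sum to at most $nB$.
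\end{enumerate}
\end{lemma}

We need two estimates that hold across all scales at once. For $0<\theta\le1/2$ and $u=Q_\tau e_x$, define
\[
\Gamma_\tau(x)=\tau\sum_ew_e\nabla_eu\,\nabla_e\ln(u+\theta)=\sum_au(a)\ln\frac{u(x)+\theta}{u(a)+\theta},
\]
where the equality is \eqref{eq:res}. Clearly $\Gamma_\tau(x)\le\ln(1+1/\theta)$.

\begin{claim}\label{cl:tel}
The sum of $\Gamma_\tau(x)$ over all powers of two $\tau$ is $O(\log^2(1/\theta))$.
\end{claim}
\begin{proof}
Let $s=Q_\tau(x,x)$ and $s'=Q_{2\tau}(x,x)$. As $0\le u(a)\le s$, convexity gives
\[
\ln\frac{s+\theta}{u(a)+\theta}\le\Bigl(1-\frac{u(a)}s\Bigr)\ln(1+s/\theta).
\]
Also $Q_\tau-Q_\tau^2=\tau LQ_\tau^2\preceq2(Q_\tau-Q_{2\tau})$, so $s-\sum_au(a)^2\le2(s-s')$. The function $\ln(1+t/\theta)/t$ is decreasing, and hence
\[
\Gamma_\tau(x)\le2(s-s')\frac{\ln(1+s/\theta)}s\le2\int_{s'}^s\frac{\ln(1+t/\theta)}t\,dt .
\]
The intervals $[s',s]$ are non-overlapping subintervals of $[0,1]$.
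\end{proof}

The second estimate is a case of Hopf's maximal inequality. We include a proof in Appendix~\ref{app}.
\begin{claim}\label{cl:max}
For every $a$ and $t>0$, at most $1/t$ vertices $x$ have $\sup_\tau Q_\tau(a,x)>t$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
The nonzero eigenvalues of $L$ lie between $1/\poly(N)$ and $\poly(N)$. Take $J=O(\log N)$ consecutive powers of two $\tau$ whose range covers their reciprocals. The columns are the pairs $c=(\tau,x)$, and
\[
V(e,c)=\sqrt{w_e\tau}\,\bigl(Q_\tau(a,x)-Q_\tau(b,x)\bigr).
\]

\emph{Item 1.} For each nonzero eigenvalue $\mu$ of $L$ we have $\sum_\tau\tau\mu/(1+\tau\mu)^2\in[2/9,4]$. The upper bound gives $\norm V^2\le4$. Given $f\perp\ker L$, put $M=\sum_\tau\tau Q_\tau^2$ and $g=(\sqrt\tau\,Q_\tau M^{-1}f)_\tau$. Then $(Vg)_e=\sqrt{w_e}\nabla_ef$ and $\norm g^2=f^\top M^{-1}f\le\frac92L(f)$. This proves item 1.

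\emph{Item 2.} Write $s(e,c)=Q_\tau(a,x)+Q_\tau(b,x)$ and $\beta_\theta(e,c)=V(e,c)^2/(s(e,c)+\theta)$. For $u=Q_\tau e_x$ we have $|\nabla_e\ln(u+\theta)|\ge|\nabla_eu|/(s(e,c)+\theta)$, so
\begin{equation}\label{eq:col}
\sum_e\beta_\theta(e,c)\le\Gamma_\tau(x).
\end{equation}
First use $\theta=1/N$. The column sums of $\beta_{1/N}$ are at most $\ln(1+N)$. Hence at most $3n$ of its rows have sum above $J\ln(1+N)$, and we set these edges aside. The matrix $s+1/N$ has polylogarithmic row and column sums, because $Q_\tau$ is doubly stochastic and each vertex meets few edges. Since $|V|\le s+1/N+\beta_{1/N}$, we can choose $\Lambda$ to bound the remaining row and column sums of $|V|$.

Now put $\theta=\Lambda^{-62}$. Let $U$ consist of the entries of $V$ for which the computed value of $s(e,c)$ is at least $\theta$, and let $R=V-U$. Then $s\ge\theta/2$ at the positions of $U$, and $s\le2\theta$ at those of $R$. So $R(e,c)^2\le(2\theta+1/N)\ln(1+N)\le\Lambda^{-60}$.

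\emph{Item 3.} Let $\beta=\beta_\theta$. Let $\alpha=s+\theta$ at the positions of $U$, and $\alpha=0$ elsewhere. By \eqref{eq:col} and Claim~\ref{cl:tel}, the entries of $\beta$ sum to $O(n\log^2(1/\theta))$, and
\[
\sum_{e'}\kappa(e,e')\le O(\log^2(1/\theta))\sum_x\max_\tau\alpha(e,(\tau,x)).
\]
If $\alpha(e,c)\ne0$, then the larger of $Q_\tau(a,x)$ and $Q_\tau(b,x)$ is at least $\theta/4$ and at least $\alpha(e,c)/6$. By Claim~\ref{cl:max}, the $j$th largest of the numbers $\sup_\tau Q_\tau(a,x)$ is at most $1/j$, and likewise for $b$. So the last sum is at most $12\sum_{j\le4/\theta}1/j=O(\log(1/\theta))$.

\emph{Precision.} Compute everything to a sufficiently small inverse-polynomial error, shrinking $U,R$ towards zero and rounding $\alpha,\beta$ up. Allow a factor of two in the threshold for setting edges aside. The errors are absorbed by $\Lambda$, by $B$, and by the term $1/N$ in item 1.
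\end{proof}

\begin{claim}\label{cl:schur}
Let $\omega\ge0$ be a vector of row weights, and let $F$ be the set of rows with $(\kappa\omega)_e\le B'$. Then $\sum_{e\in F}\omega_e(|U|g)_e^2\le B'\norm g^2$ for all $g$. In particular, $\norm{|U|}^2\le B$.
\end{claim}
\begin{proof}
Let $z=\beta^\top\omega$. Columns with $z(c)=0$ contribute nothing, so we omit them. By Cauchy--Schwarz, $(|U|g)_e^2\le(\kappa\omega)_e\sum_c\beta(e,c)g(c)^2/z(c)$. Multiply by $\omega_e$ and sum.
\end{proof}

\section{Sparsification Below $n\log n$}
\begin{theorem}\label{thm:round}
Let $V$ be as in Lemma~\ref{lem:split}. Let $K\ge B$ be an even integer with $K^{23}\le\log N$. In logspace we can find $\xi^*$ with entries in $[-1,\Lambda]$ such that $1+\xi^*$ has at most $K^{135}n$ nonzero entries and $\norm{V^\top\diag(\xi^*)V}=O(B/K)$.
\end{theorem}

Note that $\log\Lambda\le K$ and $\Lambda\ge K^{46}$. We use the parameters
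\[
t=K^3,\qquad\ell=K^8,\qquad\varrho=2^{K^9},\qquad q=K^{18},\qquad d=K^{130}.
\]
Let $r$ be the least integer with $S:=(3K^6)^r\ge\Lambda$. Then $r\le K$, $S\le\Lambda^2$ and $K^{7r}\ge\Lambda$. Figure~\ref{fig} outlines the algorithm, and the next three subsections define its steps.

\begin{figure}[h]
\centering
\fbox{\parbox{0.9\textwidth}{
$\mathsf{Round}(V,K)$. For each seed of $O(\log N)$ bits:
\begin{enumerate}
\item Generate three-wise independent samples $\xi_1,\dots,\xi_t$, each from a small-bias string.
\item Run the tests of Section~\ref{sec:tests}. Let $\mathcal B$ consist of all overloaded rows, heavy columns and exceptional columns.
\item Compute the cutoff $\chi$ from $\mathcal B$, and set $\xi^*_e=\chi(e)^2\avg_i\xi_{i,e}$.
\item If every test passes and $1+\xi^*$ has at most $K^{135}n$ nonzero entries, output $\xi^*$ and halt.
\end{enumerate}}}
\caption{Averaging a few sparse samples, with a gradual return to the original weights.}\label{fig}
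\end{figure}

\subsection{A Single Sample}
Put $y_e=\sum_c\beta(e,c)$. Let $p_e$ be the least power of two that is at least $\min\{1,\max\{dy_e,1/\Lambda\}\}$. Then $\sum_ep_e\le2dBn+2n$.

Give each row its own block of $\log(1/p_e)$ bits of a $\zeta$-biased string. Set $\xi_e=1/p_e-1$ if these bits are all $1$, and $\xi_e=-1$ otherwise. Both $|\xi_e|$ and the Fourier $\ell_1$ norm of $\xi_e$ are at most $\Lambda$. Write $\Xi=\diag(\xi)$ and $\Delta=V^\top\Xi V$.

\begin{lemma}\label{lem:bias}
Let $X$ be a fixed matrix with $n'$ columns and rows $x_e$. Suppose that $\norm{|X|}^2\le\mu$, and that $\norm{x_e}^2\le\rho p_e$ whenever $p_e<1$. For even $k\le\mu/\rho$,
\[
\E\Tr(X^\top\Xi X)^k\le2n'(9k\rho\mu)^{k/2}+\zeta n'(\Lambda\mu)^k .
\]
\end{lemma}
\begin{proof}
For a uniform string, apply Lemma~\ref{lem:mom} to the matrices $\xi_ex_ex_e^\top$, with $v=\rho\mu$. The trace equals $\sum\xi_{e_1}\cdots\xi_{e_k}\prod_i\langle x_{e_i},x_{e_{i+1}}\rangle$, with indices taken cyclically. So its Fourier $\ell_1$ norm is at most $\Lambda^k\Tr(|X|^\top|X|)^k\le n'(\Lambda\mu)^k$.
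\end{proof}
In every application below, $(\Lambda\mu)^k$ and $(9k\rho\mu)^{-k/2}$ are at most $\poly(N)$. We fix $\zeta=1/\poly(N)$ so small that the whole bound is at most $3n'(9k\rho\mu)^{k/2}$.

Call a row $e$ \emph{overloaded} if $(\kappa\xi)_e>B$. Let $\Xi^\circ$ be $\Xi$ with the overloaded entries set to zero, and define
\[
T=\frac{U^\top\Xi^\circ U}{3B},\qquad W=S\,T^{2r},\qquad M=\Delta-U^\top\Xi U=R^\top\Xi V+U^\top\Xi R .
\]
Since $|\xi_e|\le\xi_e+2$, Claim~\ref{cl:schur} with $\omega=\xi+2$ gives
\begin{equation}\label{eq:width}
\norm{\,|\Xi^\circ|^{1/2}|U|\,}^2\le3B,\qquad\text{and hence}\qquad\norm{|T|}\le1 .
\end{equation}
Using Lemma~\ref{lem:num}, mark some columns as \emph{heavy}, so that $\norm{We_c}\ge\Lambda^{-13}$ for heavy $c$ and $\norm{We_c}\le\Lambda^{-12}$ for all other $c$. Let $W'$ be $W$ with its heavy columns set to zero.

\begin{lemma}\label{lem:rare}
Each row is overloaded with probability at most $2^{-K^{21}}$. The expected number of heavy columns is at most $4n\Lambda^{1-q}$. For every outcome, each $Z\in\{W',M\}$ has $\norm{|Z|}\le2\Lambda^3$ and columns of length at most $\Lambda^{-12}$.
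\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:bias} to the single column $(\sqrt{\kappa(e,e')})_{e'}$. Since $\kappa(e,e')\le3y_{e'}$, we may take $\mu=B$, $\rho=3/d$ and $k=K^{21}$. By Markov's inequality, $e$ is overloaded with probability at most $3(27k/d)^{k/2}\le2^{-k}$.

Next apply the lemma to $U$, with the same $\mu$ and $\rho$ and with $k=4rq\le4K^{19}$. This gives
\[
\E\Tr\bigl(U^\top\Xi U/3B\bigr)^k\le3n\Lambda(3k/d)^{k/2}.
\]
Zeroing one entry of $\Xi$ changes $U^\top\Xi U$ by at most $\Lambda^3$ in trace norm, and all the matrices involved have norm at most $\Lambda^3$. So it changes the trace of the $k$th power by at most $k\Lambda^{3k}=2^{O(K^{20})}$. The expected number of entries zeroed is at most $n\Lambda2^{-K^{21}}$. Hence
\[
\E\Tr T^{4rq}\le4n\Lambda(3k/d)^{k/2}\le4n\Lambda K^{-220rq}\le4n\Lambda^{1-31q}.
\]
By Jensen's inequality, $\sum_c\norm{We_c}^{2q}\le\Tr W^{2q}\le\Lambda^{4q}\Tr T^{4rq}$. Each heavy column contributes at least $\Lambda^{-26q}$ to this sum, which proves the second assertion.

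Finally, $\norm{|W'|}\le S\le\Lambda^2$ by \eqref{eq:width}. The matrix $|M|$ has entries at most $2\Lambda^{-28}$ and row and column sums at most $2\Lambda^3$. Its columns therefore have squared length at most $4\Lambda^{-25}$.
\end{proof}

\subsection{The Tests}\label{sec:tests}
We obtain the seeds of the $t$ samples by evaluating a random polynomial of degree at most two over a binary field of size $\poly(N)$. This takes $O(\log N)$ bits. A subscript $i$ marks the objects built from sample $i$.

For each $j$ we test the matrices $Y=X^\top\Xi_jX$, where $X$ is either $R$ or
\[
X=\bigl(\,VZ^\top\ \ \ VZ'^\top\,\bigr),\qquad Z\in\{W'_i,M_i\},\quad Z'\in\{W'_{i'},M_{i'}\},\quad i,i'\ne j .
\]
In the second case $Y$ contains the block $Z\Delta_jZ'^\top$. In both cases $X$ is independent of sample $j$ and has $n'\le2n\Lambda$ columns. By Lemmas~\ref{lem:split} and~\ref{lem:rare}, $\norm{x_e}^2\le2\Lambda^{-22}$ and $\norm{|X|}^2\le\Lambda^9$.

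Choose an even $k=O(\log N/\log\Lambda)$ with $\Lambda^k\ge3n'N$. Lemma~\ref{lem:bias} with $\rho=2\Lambda^{-21}$ and $\mu=\Lambda^9$ gives $\E\Tr Y^k\le3n'\Lambda^{-5k}$. Thus
\begin{equation}\label{eq:test}
\Pr\bigl[\Tr Y^k>\Lambda^{-4k}\bigr]\le1/N .
\end{equation}

We cannot estimate this trace directly. Although $\norm{|Y|}\le\Lambda^{10}$, we know only that $\norm Y_\infty\le\Lambda^{O(r)}$. So we first rescale $Y$, discarding a few indices. Let
\[
\bar Y=\frac{|Y|}{2\Lambda^{10}},\qquad z=\sum_{s=0}^q\bar Y^s\ones,\qquad z'=\bar Y^{q+1}\ones .
\]
Lemma~\ref{lem:num} approximates these vectors, since $\Lambda^{O(rq)}\le\poly(N)$. Mark some indices as \emph{exceptional}, so that $z'>1/2$ on them and $z'\le1$ elsewhere. There are at most $4\norm{z'}^2\le n'4^{-q}$ of them. There are none when $X=R$, since then $\norm Y_\infty\le\Lambda^3$. Each index of $Y$ is a copy of a column of $V$, and we call that column exceptional too.

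Let $Y'$ be the principal submatrix of $Y$ on the remaining indices. On these we have $\bar Yz=z-\ones+z'\le z$. Conjugating by a factor-two approximation of $\diag(z)$ therefore turns $Y'$ into a matrix with $\norm\cdot_\infty\le8\Lambda^{10}$. Lemma~\ref{lem:num} now estimates $\Tr Y'^k$ to within $\Lambda^{-4k}$.

The test \emph{passes} if the estimate is at most $2\Lambda^{-4k}$. A passing test certifies $\norm{Y'}\le\Lambda^{-3}$. By eigenvalue interlacing $\Tr Y'^k\le\Tr Y^k$, so by \eqref{eq:test} each test fails with probability at most $1/N$.

\subsection{The Cutoff}
Let $\mathcal B$ be the set of rows and columns that are overloaded, heavy or exceptional for some sample or test.

\begin{lemma}\label{lem:depth}
In logspace we can assign an integer \emph{depth} $h\ge0$ to every row and column so that:
\begin{enumerate}
\item $h=0$ on $\mathcal B$, and at most $8|\mathcal B|\varrho^{2\ell}$ rows and columns have $h<2\ell$.
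\item The part of $|V|$ consisting of the entries with $|h(e)-h(c)|\ge2$ has norm at most $6\Lambda\varrho^{-1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal K=\bigl(\begin{smallmatrix}0&|V|\\|V|^\top&0\end{smallmatrix}\bigr)$, whose row sums are at most $\Lambda$. Put
\[
\psi=\varrho^{-3\ell}\ones+\sum_{s\ge0}(\mathcal K/2\Lambda)^s\ones_{\mathcal B}.
\]
Then $\mathcal K\psi\le2\Lambda\psi$. As $\varrho^{3\ell}\le N$, Lemma~\ref{lem:num} gives an approximation $\tilde\psi$ within a factor $2$. Set $h=\max\{0,\lfloor\log_\varrho(1/\tilde\psi)\rfloor\}$.

On $\mathcal B$ we have $\psi\ge1$, so $h=0$. The series has total mass at most $2|\mathcal B|$, and it exceeds $\varrho^{-2\ell}/4$ wherever $h<2\ell$. This proves item 1.

If $h(v')\le h(v)-2$, then $\psi(v')\ge\varrho\psi(v)/4$. So the entries $\mathcal K(v,v')$ of this kind have row sums at most $8\Lambda/\varrho$ and column sums at most $\Lambda$. They form a matrix of norm at most $3\Lambda\varrho^{-1/2}$. Adding its transpose proves item 2.
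\end{proof}

Define $\chi=\min\{1,\max\{0,h/\ell-1\}\}$. Thus $\chi=0$ at depth at most $\ell$, and $\chi=1$ at depth at least $2\ell$.

\begin{claim}\label{cl:halt}
$\mathsf{Round}$ produces an output.
\end{claim}
\begin{proof}
There are $O(t^3)$ tests, so all of them pass with probability at least $0.9$. By Lemma~\ref{lem:rare} and the bound on exceptional indices, $\E|\mathcal B|\le n2^{-q}/10$. So with probability at least $0.9$ we have $8|\mathcal B|\varrho^{2\ell}\le8n2^{2K^{17}-q}\le n$. With probability at least $0.9$, the vectors $1+\xi_i$ have at most $50tdBn$ nonzero entries in total. If $1+\xi^*_e\ne0$, then either $h(e)<2\ell$ or $1+\xi_{i,e}\ne0$ for some $i$. Hence some seed is accepted.
\end{proof}

\subsection{Bounding the Error}
Fix a seed for which all tests pass. Let $\hat\Xi_i$ be $\Xi_i$ with all entries of depth $0$ set to zero. Put
\[
\hat\Delta_i=V^\top\hat\Xi_iV,\qquad\hat\Delta=\avg_i\hat\Delta_i,\qquad\hat T_i=U^\top\hat\Xi_iU/3B .
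\]
Let $P_s$ be the projection onto the columns of depth at least $s$. In matrix equations, $O(\cdot)$ denotes a matrix of that norm.

By \eqref{eq:width}, $\norm{|\hat\Xi_i|^{1/2}U}^2\le3B$, so $\norm{\hat T_i}\le1$. The test for $R$ gives
\[
\norm{|\hat\Xi_i|^{1/2}R}^2\le\norm{R^\top(\Xi_i+2I)R}\le1+2(\norm V+\norm U)^2\le9B .
\]
Hence $X_i=|\hat\Xi_i|^{1/2}V$ satisfies $\norm{X_i}^2\le23B$, and $\norm{\hat\Delta_i}\le23B$.

\begin{lemma}\label{lem:cube}
$\norm{P_\ell\hat\Delta^3P_\ell}=O(B^3/K^3)$.
\end{lemma}
\begin{proof}
Expand $\hat\Delta^3$ as the average of the products $\hat\Delta_i\hat\Delta_j\hat\Delta_{i'}$. At most a $2/t$ fraction of the triples have $j\in\{i,i'\}$, and these contribute $O(B^3/K^3)$. Fix one of the other triples.

\emph{Separating the outliers.} Let $m=rK^6$, and let $\pi(x)=\Pr[\mathrm{Bin}(m,x^2)\ge r]$. This polynomial is divisible by $x^{2r}$, and its coefficients have absolute sum at most $3^m$. For $|x|\le1$ it satisfies $0\le\pi(x)\le\binom mrx^{2r}\le Sx^{2r}$. So we can write
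\[
x=s(x)+g(x)\cdot Sx^{2r},\qquad s(x)=x(1-\pi(x)),
\]
where $g$ is a polynomial of degree at most $2m$ with $|g|\le1$ on $[-1,1]$.

Also $|s|\le3K^{-3}$ on $[-1,1]$. This is immediate when $mx^2\le2r$. Otherwise it follows from Chebyshev's bound $1-\pi(x)\le4/(mx^2)$. Therefore $\hat\Delta_i=O_i+O(B/K^3)$, where
\[
O_i=(\hat\Delta_i-3B\hat T_i)+3B\,g(\hat T_i)\cdot S\hat T_i^{2r}.
\]
It remains to bound $P_\ell O_i\hat\Delta_jO_{i'}P_\ell$, at a cost of $O(B^3/K^3)$.

\emph{Reducing to the tests.} Expand this matrix into products of $U$, $R$, their transposes and diagonal matrices. Each product has $O(m)$ factors, each of norm at most $\Lambda$. The coefficients have absolute sum $\Lambda^{O(m)}$. Delete from $U$ and $R$ the entries joining depths that differ by two or more. By Lemma~\ref{lem:depth}, this changes the matrix by at most $\Lambda^{O(m)}\varrho^{-1/2}\le\Lambda^{-10}$, because $m\log\Lambda\le K^8$.

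After the deletion, each factor $U$ or $R$ changes the depth by at most one. A product has at most $8m+8r+2<\ell$ such factors and starts at depth at least $\ell$. So it never reaches depth $0$, and we may alter or insert diagonal factors at depth $0$ without changing its value. We use this freedom in three ways:
\begin{itemize}
\item In $\hat\Delta_j$ and in the terms $\hat\Delta_i-3B\hat T_i$, replace $\hat\Xi$ by $\Xi$. These become $\Delta_j$ and $M_i$.
\item In $S\hat T_i^{2r}$, replace $\hat\Xi_i$ by $\Xi_i^\circ$ and project away the heavy columns. This gives $W'_i$ on the left of $\Delta_j$, and likewise $W'^\top_{i'}$ on the right.
\item Insert $P_1$ on both sides of the resulting middle block.
\end{itemize}
Now restore the deleted entries, at a further cost of at most $\Lambda^{-10}$. We obtain a sum of four terms
\[
P_\ell\,G\,\bigl(P_1Z\Delta_jZ'^\top P_1\bigr)\,G'P_\ell .
\]
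Here $(G,Z)$ is either $(I,M_i)$ or $(3Bg(\hat T_i),W'_i)$, and $(G',Z')$ is defined in the same way from $i'$. Since $P_1$ removes all exceptional columns, the matrix in parentheses is a submatrix of a tested matrix $Y'$, padded with zeros. So each term has norm at most $9B^2\Lambda^{-3}=O(B^3/K^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
The algorithm stores one seed and makes a constant number of nested logspace calls. By Claim~\ref{cl:halt} it produces an output, whose entries lie in $[-1,\Lambda]$.

We bound the error by commuting the cutoff past $X_i$, as in the IMS localization formula of mathematical physics. Regard $\chi$ as a diagonal matrix on rows or on columns. Split $X_i$ into blocks by depth. The blocks of equal row and column depth contribute nothing to $\chi X_i-X_i\chi$. Each of the two adjacent block diagonals has norm at most $\norm{X_i}$, and across it $\chi$ changes by at most $1/\ell$. The other blocks are covered by Lemma~\ref{lem:depth}. Hence
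\[
\norm{\chi X_i-X_i\chi}\le2\norm{X_i}/\ell+6\Lambda^2\varrho^{-1/2}=O(\sqrt B/\ell).
\]
We have $\hat\Delta_i=X_i^\top\mathrm{sgn}(\Xi_i)X_i$, and $\chi$ vanishes at depth $0$. It follows that
\[
V^\top\diag(\xi^*)V=\chi\hat\Delta\chi+O(B/\ell),\qquad\chi\hat\Delta=\hat\Delta\chi+O(B/\ell).
\]
Since $\chi=\chi P_\ell$ on columns, Lemma~\ref{lem:cube} gives
\[
(\chi\hat\Delta\chi)^3=\chi^3\hat\Delta^3\chi^3+O(B^3/\ell)=O(B^3/K^3).
\]
The matrix $\chi\hat\Delta\chi$ is symmetric, so its norm is $O(B/K)$.
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:main}}
If $\eps<(\log N)^{-1/30}$, then Theorem~\ref{thm:near} already gives $O(n\eps^{-752})$ edges.

Otherwise, apply Theorem~\ref{thm:near} with error $\eps/9$. Round the weights with relative error at most $\eps/9$, and scale them to integers of size $\poly(N)$. The result has at most $n\Lambda_0$ edges, for an integer $\Lambda_0=O(\log^{26}N)$.

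Split every vertex into copies that each meet at most $\Lambda_0$ edges. This leaves at most $3n$ vertices. A reweighting that sparsifies the split graph also sparsifies the unsplit one, as we see by taking $f$ constant on the copies of each vertex.

Apply Lemma~\ref{lem:split}. Then apply Theorem~\ref{thm:round} with an even $K=\Theta(B/\eps)$ whose implicit constant is sufficiently large. Our lower bound on $\eps$ ensures $K^{23}\le\log N$. Keep the edges that were set aside, and multiply the weight of every other edge by $1+\xi^*_e$. By item 1 of Lemma~\ref{lem:split}, this step has error at most $\eps/9$. After undoing the scaling, we have an $\eps$-spectral sparsifier with at most
\[
(K^{135}+3)\,n=O\bigl(n(\eps^{-1}\log\log N)^{405}\bigr)
\]
edges. The whole algorithm is a composition of constantly many logspace functions.\qed

\appendix
\section{Deferred Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:num}]
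For item 1, let $d\le\poly(N)$ bound the weighted degrees. Run the walk with transition matrix $I-L/d$ from $a$, stopping before each step with probability $1/(1+\tau d)$. Its final position has law $Q_\tau(a,\cdot)$.

For item 2, at step $i$ move from $v$ to $v'$ with probability $|M_i(v,v')|/\max\{1,\norm{M_i}_\infty\}$, and abort with the leftover probability. Keep track of the product of the signs of the entries used. An entry of the matrix product is a known $\poly(N)$ multiple of the difference of two acceptance probabilities.

Truncating the first walk after $\poly(N)$ steps and rounding the coin biases costs an arbitrarily small inverse polynomial. Theorem~\ref{thm:oai} then applies to both walks.

We now avoid that theorem. Scale $G$ by $\tau$ and join a new vertex $o$ to every vertex with weight $1$. If $L'$ is the resulting Laplacian, then $Q_\tau(a,x)=(e_a-e_o)^\top L'^+(e_x-e_o)$. The solver of \cite{MRSV}, extended to weighted graphs in \cite{DMVZ}, approximates $L'^+$ to inverse-polynomial error in space $O(\log N\log\log N)$. For item 2, multiply along a balanced binary tree of depth $O(\log\log N)$, keeping $O(\log N)$ bits of precision.
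\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:max}]
Restrict to the component of $a$. We may assume that it has more than $1/t$ vertices. Then $\frac12L(u)-u(a)+t\sum_xu(x)$ attains a minimum over $u\ge0$.

Put $\nu=e_a-Lu$. Optimality gives $\nu\le t$, with equality on the support of $u$. Off the support we have $Lu\le0$, so $\nu\ge0$ there. Since $\sum_x\nu(x)=1$, the support has at most $1/t$ vertices. For every $\tau$,
\[
Q_\tau e_a=Q_\tau\nu+(u-Q_\tau u)/\tau\le t+u/\tau ,
\]
and this is at most $t$ off the support.
\end{proof}

\end{document}
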